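\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand\al{\alpha}
\newcommand\AND{\quad\mbox{and}\quad}
\newcommand\bd{\partial}
\newcommand\cf{\curlywedge}
\newcommand\DL{\mbox{\sl DL}}
\newcommand\Ga{\Gamma}
\newcommand\geo[1]{\overline{#1}}
\newcommand\hor{\mathfrak{h}}
\newcommand\la{\lambda}
\newcommand\lle{\preccurlyeq}
\newcommand\om{\omega}
\newcommand\T{\mathbb T}
\newcommand\Z{\mathbb Z}
\numberwithin{equation}{section}
\newtheoremstyle{mythm}{9pt}{9pt}{\itshape}{0pt}{\bfseries}{}{ }
  {\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}
\newtheoremstyle{mydef}{9pt}{9pt}{\normalfont}{0pt}{\bfseries}{}{ }
  {\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}
\theoremstyle{mythm}
\newtheorem{thm}[equation]{Theorem.}
\newtheorem{pro}[equation]{Proposition.}
\newtheorem{lem}[equation]{Lemma.}
\theoremstyle{mydef}
\newtheorem{dfn}[equation]{Definition.}
\newtheorem{exa}[equation]{Example.}
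\newtheorem{imp}[equation]{}

\begin{document}
\title[Harmonic functions on Diestel-Leader graphs]
{Diestel-Leader graphs, harmonic functions,\\ and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Woess proved that every positive harmonic function on the Diestel-Leader graph
$\DL(q,r)$ is a sum of two non-negative harmonic functions, one on each of the
underlying trees. We give a proof that consists of one application of the
maximum principle and one monotone limit. It needs no Green kernel and no
boundary theory, and it yields a formula for the summands. We also derive the
list of minimal harmonic functions by elementary means.
\end{abstract}
\maketitle
\baselineskip 15pt

\section{Introduction}

A lamplighter who stands at a point of $\Z$ sees one half of the row of lamps
on the left and the other half on the right. Suppose that each lamp has $q$
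states and that only finitely many are lit. Then each half, together with the
lamplighter's position, determines a vertex of a homogeneous tree. In this way
the group $\Z_q \wr \Z$ becomes a subset of the product of two trees. The
construction also makes sense for trees of different degrees $q+1$ and $r+1$,
and produces the graph $\DL(q,r)$ of {\sc Diestel and Leader} \cite{DieLea}.

A function of just one of the two tree coordinates is harmonic on $\DL(q,r)$
as soon as it is harmonic on its tree. The main theorem of {\sc Woess}
\cite{Woe} says that sums of two non-negative functions of this kind exhaust
the positive harmonic functions. It holds for simple random walk and for its
variants with drift, and it leads to the list of minimal harmonic functions.

The proof in \cite{Woe} solves the Dirichlet problem on a sequence of finite
subgraphs. It rewrites the solutions as integrals over the boundaries of the
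trees, and then passes to the limit in both the kernels and the measures.
{\sc Brofferio and Woess} gave two further approaches. In \cite{BrWo1} they
obtain the whole Martin compactification from asymptotics of the Green kernel.
In \cite{BrWo2} they give the simplest earlier proof known to us, valid for all
irreducible semi-isotropic walks: by the symmetries of the Green kernel, a
minimal harmonic function depends on one coordinate only. That proof is short
once Martin boundary theory is granted. It uses transience, the approximation
of minimal functions by Martin kernels, the measurability of the minimal
boundary, and the Poisson-Martin representation theorem. Martin theory is also
the tool of {\sc Bendikov, Saloff-Coste, Salvatori and Woess} \cite{BSSW} for
the analogous theorem on treebolic space.

Here we apply the symmetries directly to the given harmonic function $h$, and
none of that theory is needed. Permute some branches in each tree, and form the
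mixed difference of $h$ with respect to the two permutations. The result is
harmonic and has \emph{finite support,} so it is zero. It follows that when we
subtract from $h$ its infimum over the second coordinate, what remains depends
on the second coordinate alone. Iterating the transition operator turns these
two pieces into the required harmonic summands.

\smallskip

Section \ref{geometry} fixes the notation and states the Decomposition Theorem
\ref{split}. Section \ref{proof} contains its complete proof. In Section
\ref{minimal} we determine the minimal harmonic functions, without the results
of {\sc Kaimanovich and Woess} \cite{KaiWoe} on the Poisson boundary that are
used in \cite{Woe}. Section \ref{extension} shows that the proof covers
``switch-walk-switch'' and the walks of \cite{BrWo2}, and Section \ref{final}
adds some observations. No proof relies on a cited result.

\section{Two trees and their horocyclic product}\label{geometry}

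In the tree $\T_q$ whose vertices all have degree $q+1 \ge 3$, fix a vertex $o$
and an end $\om$. The neighbour of $x$ in the direction of $\om$ is its
\emph{predecessor} $x^-$, and the other $q$ neighbours are its
\emph{successors.} Define $\hor : \T_q \to \Z$ by $\hor(o)=0$ and
$\hor(x^-) = \hor(x)-1$. The level sets of $\hor$ are the \emph{horocycles.}
We write $z \lle x$, and call $x$ a \emph{descendant} of $z$, if $z$ lies on the
ray from $x$ to $\om$; this includes $z=x$. The descendants of $z$ form a rooted
$q$-ary tree, which has finitely many vertices on each horocycle. The rays from
$x$ and $y$ to $\om$ merge at a vertex $x \cf y$.

Let $q, r \ge 2$, and use this notation in both $\T^1 = \T_q$ and
$\T^2 = \T_r\,$, with roots $o_i$ and ends $\om_i\,$.

\begin{dfn}
The graph $\DL = \DL(q,r)$ has as vertices the pairs $x_1x_2$ with
$x_i \in \T^i$ and $\hor(x_1)+\hor(x_2)=0$. Two pairs are adjacent when they are
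adjacent in both coordinates. The root is $o = o_1o_2\,$.
\end{dfn}

For $q=r$, the lamp configuration $\eta : \Z \to \Z_q$ with the lamplighter at
$k$ corresponds to the pair in which $x_1$ records $\eta$ on $(-\infty\,,k]$
and $x_2$ records $\eta$ on $[k+1\,,\infty)$, with $\hor(x_1) = k$; see
\cite[\S 2]{Woe}.

Fix $0 < \al < 1$. Our random walk has the transition operator $P = P_\al\,$,
\begin{equation}\label{walk}
Pf(x_1x_2) = \frac{\al}{q} \sum_{y_1^- = x_1} f(y_1x_2^-)
 + \frac{1-\al}{r} \sum_{y_2^- = x_2} f(x_1^-y_2)\,.
\end{equation}
Simple random walk is the case $\al = q/(q+r)$. A function $h$ is
\emph{harmonic} if $Ph=h$. We identify functions on $\T^i$ with functions on
$\DL$ that depend only on $x_i\,$. By \eqref{walk}, \emph{$P$ maps each of these
two classes of functions into itself.} It acts on them as
\begin{equation}\label{proj}
\begin{aligned}
P_1f(x_1) &= (1-\al)f(x_1^-) + \frac{\al}{q} \sum_{y_1^- = x_1} f(y_1)\,,\\
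P_2f(x_2) &= \al f(x_2^-) + \frac{1-\al}{r} \sum_{y_2^- = x_2} f(y_2)\,.
\end{aligned}
\end{equation}
Here is the main theorem of \cite{Woe}.

\begin{thm}\label{split}
Every non-negative $P$-harmonic function $h$ on $\DL(q,r)$ can be written as
$$
h(x_1x_2) = h_1(x_1) + h_2(x_2)\,,
$$
where $h_i$ is non-negative and $P_i$-harmonic on $\T^i$ for $i=1,2$.
\end{thm}

\section{Proof of the Decomposition Theorem}\label{proof}

\begin{lem}\label{rectangle}
If $h$ is harmonic and $\hor(x_1) = \hor(y_1) = -\hor(x_2) = -\hor(y_2)$, then
$$
h(x_1x_2) - h(x_1y_2) = h(y_1x_2) - h(y_1y_2)\,.
$$
\end{lem}

\begin{proof}
In the rooted tree of descendants of $c_i = x_i \cf y_i\,$, the vertices $x_i$
and $y_i$ have the same depth. Choose an automorphism of this rooted tree that
takes $x_i$ to $y_i\,$, and extend it by the identity to an automorphism
$z_i \mapsto z_i'$ of $\T^i$. It preserves $\hor$ and the predecessor relation.
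By \eqref{walk}, each of the four terms of
$$
u(z_1z_2) = h(z_1z_2) - h(z_1z_2') - h(z_1'z_2) + h(z_1'z_2')
$$
is therefore a harmonic function of $z_1z_2\,$, and so is $u$.

The terms cancel if $z_1' = z_1$ or $z_2' = z_2\,$. Thus $u(z_1z_2) \ne 0$
requires $c_1 \lle z_1$ and $c_2 \lle z_2\,$, and then
$$
\hor(c_1) \le \hor(z_1) = -\hor(z_2) \le -\hor(c_2)\,.
$$
Only finitely many vertices satisfy these conditions, so $|u|$ attains a
maximum $M$. Since $|u| \le P|u|$, the equality $|u|=M$ passes from a vertex to
all its neighbours. Hence it holds at infinitely many vertices, and $M=0$. The
assertion is $u(x_1x_2)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
Put
$$
f(x_1) = \inf_{y_2} h(x_1y_2)\,,
$$
where $y_2$ ranges over the horocycle $\hor(y_2) = -\hor(x_1)$. Then
$0 \le f \le h$, and by Lemma \ref{rectangle},
$$
h(x_1x_2) - f(x_1) = \sup_{y_2}\, \bigl( h(x_1x_2) - h(x_1y_2) \bigr)
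$$
depends only on $x_2\,$.

We have $Pf \le Ph = h$. As $Pf$ depends only on $x_1\,$, taking the infimum
over the second coordinate gives $Pf \le f$. Thus $P^nf$ decreases to a
non-negative function $h_1$ of $x_1\,$. Letting $n \to \infty$ in
$P(P^nf) = P^{n+1}f$ shows that $h_1$ is harmonic. Finally, the harmonic function
$$
h_2 = h - h_1 = \lim_{n \to \infty} P^n(h-f)
$$
is non-negative and depends only on $x_2\,$, because $h-f$ has these two
properties and $P$ preserves them.
\end{proof}

\section{The minimal harmonic functions}\label{minimal}

A non-negative harmonic function $h$ with $h(o)=1$ is \emph{minimal} if every
harmonic function between $0$ and $h$ is a multiple of $h$. The same definition
applies to $P_i$ on $\T^i$.

Let $\bd^*\T^i$ be the set of ends other than $\om_i\,$. For
$\xi_i \in \bd^*\T^i$, the line $\geo{\om_i\,\xi_i}$ has one vertex on each
horocycle, and $x_i \cf \xi_i$ denotes the vertex where the ray from $x_i$ to
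$\om_i$ joins that line. Put
$$
\begin{aligned}
\la_1 &= \min\bigl\{1, \tfrac{1-\al}{\al}\bigr\}\,, &
\mu_1 &= \max\bigl\{1, \tfrac{1-\al}{\al}\bigr\}\,, &
\theta_1 &= q\mu_1/\la_1\,,\\
\la_2 &= 1/\mu_1\,, & \mu_2 &= 1/\la_1\,, & \theta_2 &= r\mu_2/\la_2\,,
\end{aligned}
$$
and define
\begin{equation}\label{kernels}
K_i(x_i,\om_i) = \la_i^{\hor(x_i)} \AND
K_i(x_i,\xi_i) = \la_i^{\hor(x_i)}\,
\theta_i^{\,\hor(x_i \cf \xi_i) - \hor(o_i \cf \xi_i)}\,.
\end{equation}
These are the Martin kernels of $P_i$ computed in \cite[\S 3]{Woe}, but we only
use the formulas. The next proposition is a special case of the theory of
{\sc Cartier} \cite{Car}. For completeness we include a proof, which uses the
classical correspondence between harmonic functions on a tree and flows.

\begin{pro}\label{tree}
The minimal $P_i$-harmonic functions on $\T^i$ are precisely the functions
\eqref{kernels}.
\end{pro}

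\begin{proof}
By symmetry we may take $i=1$, and we drop the index. Given $h$ on the tree, set
$$
v(x) = \la^{-\hor(x)}h(x) \AND
m(x) = \theta^{-\hor(x)}\bigl(v(x) - v(x^-)\bigr)\,.
$$
Since $\la + \mu = 1/\al$ and $\la\mu = (1-\al)/\al$, harmonicity of $h$ is
equivalent to
\begin{equation}\label{increments}
\frac1q \sum_{y^-=x} \bigl(v(y)-v(x)\bigr)
= \frac{\mu}{\la}\bigl(v(x)-v(x^-)\bigr) \quad\text{for all } x\,.
\end{equation}
This says that $m$ is a \emph{flow,} that is, $m(x) = \sum_{y^-=x} m(y)$.

Let $h \ge 0$ be harmonic. If $v(x)-v(x^-) = -\varepsilon < 0$, then
\eqref{increments} and $\mu \ge \la$ yield a ray of descendants of $x$ along
which $v$ drops by at least $\varepsilon$ at every step. This contradicts
$v \ge 0$, so $m \ge 0$. Consequently $v$ decreases along the rays to $\om$, to
a common limit $c \ge 0$, and
\begin{equation}\label{series}
v(x) = c + \sum_{z \lle x} \theta^{\hor(z)}\,m(z)\,.
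\end{equation}
Conversely, any $c \ge 0$ and any flow $m \ge 0$ for which these series converge
define a non-negative harmonic function. The correspondence
$h \leftrightarrow (c,m)$ is one-to-one and linear. So the harmonic functions
between $0$ and $h$ correspond to the pairs $(c',m')$ with $0 \le c' \le c$ and
$m'$ a flow with $0 \le m' \le m$.

The pair $(1,0)$ thus gives a minimal function, namely $K(\cdot,\om)$. If $h$ is
minimal and $m \ne 0$, then $c=0$. Take any $x$ with $m(x)>0$, and let
$m'(z) = m(z)$ for $x \lle z$, $m'(z) = m(x)$ for $z \lle x$, and $m'(z)=0$
otherwise. This is a flow between $0$ and $m$ with $m'(x)=m(x)$, so $m'=m$ by
minimality. Hence $m$ is positive at no more than one vertex of each horocycle.
Being a flow, it is then supported on a line $\geo{\om\,\xi}$.

Finally, every flow supported on $\geo{\om\,\xi}$ is constant along that line.
So each line gives exactly one minimal function. Summing the geometric series
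\eqref{series} shows that $v(x)$ is proportional to $\theta^{\hor(x \cf \xi)}$,
so this function is $K(\cdot,\xi)$.
\end{proof}

We can now recover the second theorem of \cite{Woe}.

\begin{thm}\label{list}
{\rm (a)} For $i=1,2$ and $\xi_i \in \bd^*\T^i$, the function
$K_i(\cdot,\xi_i)$ is minimal harmonic on $\DL(q,r)$.

{\rm (b)} For $\al \ne 1/2$ there are no other minimal harmonic functions.

{\rm (c)} For $\al = 1/2$ there is exactly one more, the constant $\mathbf 1$.
\end{thm}

\begin{proof}
(a) Let $h$ be harmonic with $0 \le h \le K_1(\cdot,\xi_1)$, and write
$h = h_1+h_2$ as in Theorem \ref{split}. On every horocycle,
$\hor(x_1 \cf \xi_1)$ is unbounded below, so $K_1(\cdot,\xi_1)$ has infimum $0$
there. Since $h_2(x_2) \le K_1(x_1,\xi_1)$ whenever $\hor(x_1) = -\hor(x_2)$,
we get $h_2=0$. By Proposition \ref{tree}, $h = h_1$ is a multiple of
$K_1(\cdot,\xi_1)$. The case $i=2$ is symmetric.

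(b,\,c) A minimal function on $\DL$ is proportional to a non-zero summand in its
decomposition, so it is a function on one of the trees. Moreover, a function on
$\T^i$ that is minimal on $\DL$ is minimal on $\T^i$. By Proposition \ref{tree},
it only remains to examine $K_1(\cdot,\om_1)$ and $K_2(\cdot,\om_2)$.

Let $\al \ne 1/2$. Then $K_1(x_1,\om_1) = \mu_2^{\hor(x_2)}$ is also a function
on $\T^2$. It is constant on horocycles and $\mu_2 \ne \la_2\,$, so it is none of
the functions \eqref{kernels} on $\T^2$. Therefore it is not minimal, and by
symmetry neither is $K_2(\cdot,\om_2)$.

Let $\al = 1/2$. Then both functions equal $\mathbf 1$. If $h$ is harmonic and
$0 \le h \le 1$, its two summands lie between $0$ and $1$, and are constant by
Proposition \ref{tree}. Thus $\mathbf 1$ is minimal.
\end{proof}

\section{Switch-walk-switch and other invariant walks}\label{extension}

Let $\Ga_i$ be the group of automorphisms of $\T^i$ that fix $\om_i$ and preserve
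$\hor$. It contains the maps used in Lemma \ref{rectangle}, so it is transitive
on every horocycle. The group $\Ga_1 \times \Ga_2$ acts on $\DL$ coordinatewise.

\begin{thm}\label{general}
Let $P$ be any irreducible stochastic matrix on $\DL(q,r)$ that is invariant
under $\Ga_1 \times \Ga_2\,$. Then every non-negative $P$-harmonic function $h$
is a sum of non-negative $P$-harmonic functions $h_1$ and $h_2\,$, where $h_i$
depends only on $x_i\,$.
\end{thm}

\begin{proof}
We follow Section \ref{proof}. The four terms of $u$ are harmonic by invariance,
and the equality $|u|=M$ spreads over $\DL$ by irreducibility. A function depends
only on $x_1$ precisely when it is $\Ga_2$-invariant, so $P$ preserves this
property; likewise for $x_2\,$. The functions $P^nf$ and $P^n(h-f)$ lie between
$0$ and $h$. Hence all sums converge even if $P$ has infinite range, and
$Ph_1=h_1$ holds by dominated convergence.
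\end{proof}

\begin{exa}
The \emph{semi-isotropic} walks of \cite{BrWo2} are those for which the
probability of a step from $x_1x_2$ to $y_1y_2$ depends only on the distances of
$x_i$ and $y_i$ from $x_i \cf y_i\,$, $i=1,2$. They are invariant under
$\Ga_1 \times \Ga_2\,$, so Theorem \ref{general} contains the decomposition
theorem of \cite{BrWo2}.

The \emph{switch-walk-switch} model of \cite[\S 5]{Woe} has the transition
operator $SP_\al S$, where $S$ replaces $x_1$ by a uniformly chosen successor of
$x_1^-$. It is irreducible and invariant, so the theorem applies to it as well.
\end{exa}

\section{Concluding observations}\label{final}

\begin{imp}
The proof gives the formula $h_1 = \lim_n P_1^n f$. This is the largest possible
first summand. Indeed, any $P_1$-harmonic function $\tilde h_1 \le h$ satisfies
$\tilde h_1 \le f$, whence $\tilde h_1 \le P_1^nf$ for all $n$.
\end{imp}

\begin{imp}
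Lemma \ref{rectangle} does not require positivity, and in fact \emph{every}
real-valued $P_\al$-harmonic function $h$ is a sum of harmonic functions on the
two trees. To see this, choose a vertex $a_kb_k \in \DL$ with $\hor(a_k)=k$ for
each $k \in \Z$. The lemma gives $h = f_1+f_2\,$, where
$$
f_1(x_1) = h(x_1b_k) \AND f_2(x_2) = h(a_kx_2) - h(a_kb_k)\,,
\quad k = \hor(x_1) = -\hor(x_2)\,.
$$
The function $Pf_1 - f_1 = f_2 - Pf_2$ depends only on $x_1$ and also only on
$x_2\,$, so it is a function $w(k)$. Solve
$\al\, s(k+1) - s(k) + (1-\al)\,s(k-1) = w(k)$ on $\Z$ by recursion from
$s(0)=s(1)=0$. Then $f_1 - s$ and $f_2+s$ are the required harmonic functions.
\end{imp}

\begin{imp}
Several ingredients have precedents. The finite set that supports $u$ is a
``tetrahedron'' of the kind introduced in \cite{Woe}, and Lemma \ref{rectangle}
could also be read off from the solution of the Dirichlet problem given there.
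The function $u$ is ``horizontal'' in the sense of {\sc Bartholdi and Woess}
\cite{BaWo}, who use such functions to construct finitely supported
eigenfunctions. Invariance under moves within a horocycle is the key to
\cite{BrWo2}. The passage from $f$ to $\lim_n P^nf$ is the classical construction
of the greatest harmonic minorant. What we add is the direct proof of the lemma
by a mixed difference, and the use of the infimum $f$ in place of an integral
representation.
\end{imp}

\begin{imp}
The ``walk or switch'' model mentioned in \cite{Woe} is not invariant under
$\Ga_1 \times \Ga_2\,$. Like the arguments of \cite{Woe} and \cite{BrWo2}, ours
does not apply to it.
\end{imp}

\end{document}
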